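# The complexity of probability-raising causality in Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baier, Piribauer and Ziemek showed that global probability-raising causes in Markov decision processes can be checked in coNP, and left the lower bound open. This paper proves that the problem is coNP-complete, even for acyclic models with fair coins and causes of two states. The threshold problems for recall, coverage ratio and f-score are shown to be $\Sigma_2^P$-complete. The analysis is then extended to strict causes and $\omega$-regular effects. It includes a polynomial-time check for strict co-safety causes, for which no algorithm was known. This determines the complexity of all six checking problems of the framework, and of all threshold problems for sets of states as causes. Some upper bounds stated earlier for optimal strict causes are corrected.

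## 1. Introduction

A model checker reports whether a system can fail, and how likely a failure is. Someone who has to repair or monitor the system also needs to know which events bring the failure about. For stochastic systems, a classical answer comes from the probability-raising principle [Rei56, Sup70], which makes two demands:

- **(C1)** The effect is more likely once the cause has occurred.
- **(C2)** The cause precedes the effect.

Baier, Funke, Piribauer and Ziemek [BFPZ22, BPZ24] transferred this principle to Markov decision processes (MDPs) by requiring (C1) under all schedulers. A set of states is a *global probability-raising (GPR) cause* if visiting the set raises the probability of the effect. It is a *strict probability-raising (SPR) cause* if this holds separately for each state through which the set can be entered. Causes are compared by their worst-case recall, coverage ratio and f-score.

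The central algorithmic result of [BPZ24] places the GPR check in coNP by means of a non-convex quadratic constraint system. Such systems are NP-hard over arbitrary polytopes. Here, however, the polytope must consist of the state-action frequencies of an MDP, and it remained open whether this restriction makes the problem tractable.

### Contributions

We show that the GPR check is coNP-complete (Section 3). Two cause states suffice. This is optimal, since singletons can be checked in polynomial time. The main tool is a small MDP whose optimal values follow the iterates of the tent map, so that one real parameter can carry a whole truth assignment.

The same tool gives $\Sigma_2^P$-completeness of the threshold problems for GPR causes (Section 4.1) and matching lower bounds for $\omega$-regular effects (Section 5.1). A different argument shows that co-safety SPR causes can be checked in polynomial time (Section 5.2). Table 1 lists the results.

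| Causes / effects | Type | Check, [BPZ24] | Check, here | Thresholds, [BPZ24] | Thresholds, here |
|---|---|---|---|---|---|
| states / states | GPR | in coNP | **coNP-complete** | NP-hard, in $\Sigma_2^P$ | **$\Sigma_2^P$-complete** |
| | SPR | in P | in P | P; f-score in NP ∩ coNP (†) | **NP-complete** |
| states / $\omega$-regular | GPR | in coNP | **coNP-complete** | NP-hard, in $\Sigma_2^P$ | **$\Sigma_2^P$-complete** |
| | SPR | in coNP | **coNP-complete** | coNP (†); f-score in $\Sigma_2^P$ | **$\Sigma_2^P$-complete** |
| co-safety / $\omega$-regular | GPR | in coNP | **coNP-complete** | open | not treated |
| | SPR | open | **in P** | open | not treated |

*Table 1. Complexity of checking a cause and of the three threshold problems.*

The bounds marked (†) rely on the claim that singleton SPR causes can be freely combined into SPR causes. Example 4.2 refutes this claim. If one instead *defines* strict causes as sets of singleton causes, the bound NP ∩ coNP for the f-score can be improved to P (Proposition 4.4).

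### Related work

Probability raising in Markov chains was studied by Kleinberg and Mishra [KM09]. The closest work to ours is [BPZ24], whose definitions we use unchanged. Later papers consider the existence and the volume of probability-raising schedulers [BKPZ25], and strict causes in uncertain MDPs [OI25]. We know of no earlier hardness result for the GPR check.

Quadratic programming is NP-hard with one negative eigenvalue [PV91], even over a simplex [CX26]. Minimizing a product of two linear functions over a polytope is NP-hard as well [Mat96]. These results do not concern the very restricted combination of objective and polytope that arises here. Etessami et al. [EKVY08] showed that two-objective MDPs can have Pareto curves of superpolynomial size.

Our gadget draws on the connection between tent maps and the square function used by Yarotsky [Yar17]. Tent maps also encode truth assignments in the reduction of Li, Liu and You [LLY26]. Those constructions can subtract intermediate values, whereas the Bellman equations of an MDP only minimize, average and add constants.

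## 2. Preliminaries

### 2.1 Causes and their quality

An MDP is a tuple $\mathcal M=(S,\mathit{Act},P,\mathsf{init})$ with rational probabilities written in binary. All states are reachable. Schedulers may use memory and randomization, and MD stands for memoryless deterministic. See [BK08] for background. For events $X,Y$ we write
$$\operatorname{cov}^{\mathfrak S}(X,Y)=\Pr\nolimits^{\mathfrak S}(X\wedge Y)-\Pr\nolimits^{\mathfrak S}(X)\Pr\nolimits^{\mathfrak S}(Y).$$
An event $X$ *raises* $Y$ if $\Pr^{\mathfrak S}(Y\mid X)>\Pr^{\mathfrak S}(Y)$ for every scheduler with $\Pr^{\mathfrak S}(X)>0$. Equivalently, the covariance is positive for all these schedulers.

Let $\mathsf{Eff}$ be a set of terminal states. A *candidate* is a nonempty set $C\subseteq S\setminus\mathsf{Eff}$ such that, for each $c\in C$, some path satisfies $\neg C\,\mathrm U\,c$. A candidate is

- a *GPR cause* if $\Diamond C$ raises $\Diamond\mathsf{Eff}$;
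- an *SPR cause* if $\neg C\,\mathrm U\,c$ raises $\Diamond\mathsf{Eff}$ for each $c\in C$.

Under a fixed scheduler, let $\mathsf{tp}$, $\mathsf{fp}$ and $\mathsf{fn}$ be the probabilities of cause and effect, of cause without effect, and of effect without cause. The three quality measures are
$$\mathit{recall}=\frac{\mathsf{tp}}{\mathsf{tp}+\mathsf{fn}},\qquad \mathit{covrat}=\frac{\mathsf{tp}}{\mathsf{fn}},\qquad \mathit{fscore}=\frac{2\mathsf{tp}}{2\mathsf{tp}+\mathsf{fp}+\mathsf{fn}}.$$
The quality of $C$ is the infimum over the schedulers for which the measure is defined. A *threshold problem* asks whether there is a cause of quality at least a given rational $\vartheta$.

### 2.2 Known results

We use the following facts from [BPZ24].

- **(F1)** Whether a singleton is a cause is decidable in polynomial time (Section 4.1 there).
- **(F2)** For the GPR check, one may let the scheduler minimize the effect probability after reaching $C$, and then collapse end components. In the resulting MDP, the expected state-action frequencies form a polytope $\mathcal P$ with a polynomial-size description. Its vertices come from MD schedulers. The probabilities of the cause, of the effect and of both are linear forms $\mathsf{ca},\mathsf{ef},\mathsf{tp}$ on $\mathcal P$. The check is in coNP (Section 4.2).
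- **(F3)** The three quality values of a given cause are computable in polynomial time, also for $\omega$-regular effects (Sections 5.2 and 6.1).
- **(F4)** Checking reachability GPR, reachability SPR and co-safety GPR causes is in coNP (Section 6). These notions are recalled in Section 5.

## 3. Checking the global probability-raising condition

We begin with the main result.

**Theorem 3.1.** *Deciding whether a given set is a GPR cause is coNP-complete. Hardness holds even if the set has two states, the MDP is acyclic, every state has at most two actions, and all nonzero transition probabilities are $1/2$ or $1$.*

The proof has three steps. We first encode satisfiability by a variance in an MDP with rewards. We then turn rewards into small perturbations of a probability distribution. Finally, we choose that distribution so that cause and effect are independent under it, and the perturbation decides the sign of their covariance.

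With later sections in mind, we allow two kinds of variables. Let $\varphi=K_1\wedge\dots\wedge K_m$ be a 3-CNF formula over $x_1,\dots,x_n$ and $y_1,\dots,y_{n'}$, where $n\ge1$ and $n'\ge0$. By repeating clauses, we assume that $m$ is a power of two.

Let $L$ be the set of all $2n'$ literals over the $y$-variables. An *assignment* is a set $I\subseteq L$ containing exactly one of $y_j,\neg y_j$ for each $j$. The formula $\varphi[I]$ arises by making the literals in $I$ true. Let $r$ be minimal with $4^r\ge16m$, and put
$$N=rn,\qquad k_i=r(i-1),\qquad \gamma=\frac{4^{-N}}{16m}.$$

### 3.1 A variance gadget

The acyclic MDP $\mathcal G$ starts in $\mathsf{root}$ and has the following transitions.

- From $\mathsf{root}$ it moves to each clause state $K_j$ with probability $1/m$.
- In $K_j$ there is one action for each literal of the clause.
  - The action for $x_i$ leads to $B_{k_i}$ with probability $4^{k_i-N}$, and otherwise to $A_N$.
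  - The action for $\neg x_i$ leads to $A_{k_i}$ with probability $4^{k_i-N}$, and otherwise to $A_N$.
  - The action for $\ell\in L$ leads to $A_N$.
- For $0\le k<N$, the state $A_{k+1}$ has two actions, leading to $A_k$ and to $B_k$ respectively.
- For $0\le k<N$, the state $B_{k+1}$ has one action. It earns reward $4^{-k-1}$ and leads to $A_k$ and $B_k$ with probability $1/2$ each.
- From $A_0$ and $B_0$ it moves to the terminal state $\mathsf{end}$.

Every path has at most $d=N+3$ steps. Let $Y\in\{0,1\}$ indicate a visit to $B_0$, and let $R\in[0,1/3]$ be the accumulated reward.

Let $\tau(\lambda)=2\min(\lambda,1-\lambda)$ be the tent map on $[0,1]$, and write $\lambda_k=\tau^k(\lambda)$.

**Lemma 3.2.** *For $\lambda\in[0,1]$, the minimal expectation of $(Y-\lambda)^2-R$ is $4^{-k}\lambda_k^2$ from $A_k$ and $4^{-k}(1-\lambda_k)^2$ from $B_k$.*

*Proof.* This is clear for $k=0$. By induction, the value of $A_{k+1}$ is
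$$4^{-k}\min(\lambda_k,1-\lambda_k)^2=4^{-k-1}\lambda_{k+1}^2.$$
Since $1-\lambda_{k+1}=|2\lambda_k-1|$, the value of $B_{k+1}$ is
$$4^{-k}\,\frac{\lambda_k^2+(1-\lambda_k)^2}{2}-4^{-k-1}=4^{-k-1}(2\lambda_k-1)^2=4^{-k-1}(1-\lambda_{k+1})^2.\qquad\square$$

For a scheduler $\mathfrak S$ of $\mathcal G$, let $\mu=\mathrm E(Y)$ and $\rho=\mathrm E(R)$. Let $\pi_\ell$ be the probability of taking an action for $\ell\in L$. For an assignment $I$, define
$$\Phi_I(\mathfrak S)=\mu-\mu^2-\rho+4^{-N}\sum_{\ell\in L\setminus I}\pi_\ell .$$

**Lemma 3.3.** *If $\varphi[I]$ is satisfiable, then $\Phi_I(\mathfrak S)\le\gamma$ for some $\mathfrak S$. Otherwise, $\Phi_I(\mathfrak S)\ge4\gamma$ for all $\mathfrak S$.*

*Proof.* We have $\mu-\mu^2=\min_{\lambda\in[0,1]}\mathrm E((Y-\lambda)^2)$. Exchange the minimization over $\lambda$ with the minimization over schedulers. By Lemma 3.2,
$$\min_{\mathfrak S}\Phi_I(\mathfrak S)=\min_{\lambda\in[0,1]}\ \frac{4^{-N}}m\sum_{j=1}^m\ \min_{\ell\in K_j}\operatorname{cost}_\lambda(\ell),$$
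where
$$\begin{aligned}
\operatorname{cost}_\lambda(x_i)&=(1-\lambda_{k_i})^2+(1-4^{k_i-N})\lambda_N^2,\\
\operatorname{cost}_\lambda(\neg x_i)&=\lambda_{k_i}^2+(1-4^{k_i-N})\lambda_N^2,\\
\operatorname{cost}_\lambda(\ell)&=\lambda_N^2+\mathbf 1[\ell\notin I]\qquad(\ell\in L).
\end{aligned}$$
All costs are nonnegative.

Suppose $\varphi[I]$ is unsatisfiable. Given $\lambda$, call $x_i$ true if $\lambda_{k_i}\ge1/2$. Some clause has only false literals, and each of them costs at least $1/4$. The minimum is therefore at least $4^{-N}/(4m)=4\gamma$.

Now take a satisfying valuation of $\varphi[I]$. Put $\lambda_N=0$, and for $k=N-1,\dots,0$ put
$$\lambda_k=\begin{cases}1-\lambda_{k+1}/2&\text{if $k=k_i$ and $x_i$ is true},\\ \lambda_{k+1}/2&\text{otherwise.}\end{cases}$$
This is the orbit of $\lambda=\lambda_0$ under $\tau$. The distance between $\lambda_{k_i}$ and the truth value of $x_i$ is $2^{-r}\lambda_{k_i+r}\le2^{-r}$. Every true literal thus costs at most $4^{-r}$, and the minimum is at most $4^{-N-r}\le\gamma$. $\square$

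### 3.2 From rewards to probabilities

Put
$$\eta=4^{-n'}/128,\qquad T=\eta\sum_{j=1}^{n'}4^j<1/96 .$$
A *frame* consists of the following data:

- a finite set $O\supseteq L\cup\{\mathsf{eff},\mathsf{noeff}\}$ of *exits*;
- a dyadic distribution $b$ on $O$ with all entries at least $\eta$ and $b(y_j)=b(\neg y_j)=4^j\eta$;
- vectors $v$, $v'$ and $v_\ell$ for $\ell\in L$ in $\mathbb Z^O$, each with entry sum $0$, with $\mathsf{eff}$-entry $0$, and with $1$-norm at most $2^{10}$.

We identify exits with unit vectors. Uniqueness of base-4 expansions gives, for $J\subseteq L$,
$$b(J)=T\iff J\text{ is an assignment.}\tag{1}$$

Let $\varepsilon=\varepsilon_0\eta$, where $\varepsilon_0<1$ is a sufficiently small absolute constant and a power of two. All constants hidden in $O(\varepsilon)$ below are absolute and independent of $\varepsilon_0$. Let $\beta$ be the largest power of two with $\beta|O|\le1/8$, and put
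$$\delta=2^{-d-26}\beta\varepsilon\gamma.$$
Let $a$ be the distribution on $O$ that gives probability $0$ to $\mathsf{eff}$, probability $\beta$ to each exit other than $\mathsf{eff}$ and $\mathsf{noeff}$, and the remainder to $\mathsf{noeff}$.

Assign vector weights $\operatorname{wgt}(s,\alpha)$ to the actions of $\mathcal G$ as follows. All other actions have weight $0$.

| Action | of $\mathsf{root}$ | of $B_0$ | of $B_{k+1}$ | for $\ell\in L$ |
|---|---|---|---|---|
| Weight | $-2\gamma\delta^2v'$ | $\delta v+\delta^2v'$ | $-4^{-k-1}\delta^2v'$ | $4^{-N}\delta^2v_\ell$ |

The expected total weight under $\mathfrak S$ is
$$h^{\mathfrak S}=\delta\mu v+\delta^2\Big((\mu-\rho-2\gamma)v'+4^{-N}\sum_{\ell\in L}\pi_\ell v_\ell\Big).\tag{2}$$

We now build an MDP with an initial state $\mathsf{init}$, the exits, and *internal states* $(s,i)$, where $s$ is a state of $\mathcal G$ and $0\le i\le d$. Unreachable states are dropped.

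- From $\mathsf{init}$, it moves to $(\mathsf{root},0)$ with probability $\varepsilon$, and to each exit $o$ with probability $b(o)-\varepsilon a(o)$.
- In $(s,i)$ with $s\ne\mathsf{end}$, the actions of $s$ are enabled. Action $\alpha$ leads to $(t,i+1)$ with probability $P_{\mathcal G}(s,\alpha,t)/2$. With the remaining probability $1/2$, it leads to an exit drawn from
$$a+2^{i+1}\operatorname{wgt}(s,\alpha)/\varepsilon.\tag{3}$$
- From $(\mathsf{end},i)$, it moves to an exit drawn from $a$.

The transitions of the exits are specified in each application and involve no choices. Schedulers of this MDP therefore correspond to schedulers of $\mathcal G$. The *exit distribution* is the distribution of the first exit visited. The *reference chain* is the Markov chain in which $\mathsf{init}$ instead moves directly to an exit drawn from $b$.

**Lemma 3.4.** *The construction takes polynomial time and its transition probabilities are dyadic. Under every scheduler $\mathfrak S$:*

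1. *The exit distribution is $b+h^{\mathfrak S}$.*
2. *From an internal state, the exit is never $\mathsf{eff}$, and it is $\mathsf{noeff}$ with probability at least $3/4$.*
3. *The probability of any event differs from its probability in the reference chain by at most $\varepsilon$.*

*Proof.* The numbers $\varepsilon,\beta,\gamma,\delta$ are powers of two of polynomial bit length. Each weight has entries of absolute value at most $2^{11}\delta$, so (3) changes each entry of $a$ by at most $\beta$. Weights have entry sum $0$ and $\mathsf{eff}$-entry $0$. Hence (3) is a distribution that gives $\mathsf{eff}$ probability $0$ and $\mathsf{noeff}$ probability at least $1-2\beta|O|\ge3/4$. This proves item 2.

The probability of taking $\alpha$ in $(s,i)$ is $\varepsilon2^{-i}$ times the probability that step $i$ in $\mathcal G$ is $(s,\alpha)$. The factor $\varepsilon2^{-i}\cdot\frac12$ cancels the scaling in (3). The exit distribution is thus $(b-\varepsilon a)+\varepsilon a+h^{\mathfrak S}$, which proves item 1.

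Item 3 holds because the two models share the initial transitions $b-\varepsilon a$, whose total mass is $1-\varepsilon$. $\square$

**Lemma 3.5.** *Let $\mathsf{ca},\mathsf{ef},\mathsf{tp}$ be linear forms on $\mathbb R^O$ with coefficients in $[0,1]$. Put*
$$Q=\mathsf{tp}-\mathsf{ca}\cdot\mathsf{ef},\qquad \Lambda=\mathsf{tp}-\mathsf{ef}(b)\,\mathsf{ca}-\mathsf{ca}(b)\,\mathsf{ef}.$$
*Suppose that, for an assignment $I$ and some $\kappa\ge1$,*
$$Q(b)=\Lambda(v)=0,\qquad \mathsf{ca}(v)\,\mathsf{ef}(v)=\Lambda(v')=\kappa,\qquad \Lambda(v_\ell)=\kappa\,\mathbf 1[\ell\notin I].$$
*If $\varphi[I]$ is satisfiable, then $Q(b+h^{\mathfrak S})<0$ for some $\mathfrak S$. Otherwise, $Q(b+h^{\mathfrak S})>0$ for all $\mathfrak S$.*

*Proof.* Write $h=h^{\mathfrak S}$. Then $Q(b+h)=\Lambda(h)-\mathsf{ca}(h)\,\mathsf{ef}(h)$. By (2), $\|h-\delta\mu v\|_1\le2^{11}\delta^2$. Hence $\mathsf{ca}(h)\,\mathsf{ef}(h)$ differs from $\kappa\delta^2\mu^2$ by at most
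$$2^{22}\delta^3+2^{22}\delta^4\le\gamma\delta^2/2.$$
Evaluating $\Lambda$ on (2) now gives
$$\big|Q(b+h)-\kappa\delta^2\,(\Phi_I(\mathfrak S)-2\gamma)\big|\le\gamma\delta^2/2 .$$
The claim follows from Lemma 3.3. $\square$

### 3.3 The reduction

We define the MDP $\mathcal M_\varphi$ using the exits $O=\{g,z,\mathsf{eff},\mathsf{noeff}\}\cup L$. The states $\mathsf{eff}$ and $\mathsf{noeff}$ are terminal, and $\mathsf{Eff}=\{\mathsf{eff}\}$.

The state $g$ moves to $\mathsf{eff}$ with probability $3/4$. The *low states* $\{z\}\cup L$ move to $\mathsf{eff}$ with probability $1/4$. The remaining probability goes to $\mathsf{noeff}$. The frame is
$$b(g)=\tfrac18,\quad b(z)=\tfrac18-T,\quad b(\mathsf{eff})=\tfrac38-\tfrac T4,\quad b(\mathsf{noeff})=\tfrac38-\tfrac{3T}4,$$
$$v=5g+z-6\,\mathsf{noeff},\qquad v'=384(g-\mathsf{noeff}),\qquad v_\ell=96(\ell-z).$$

**Lemma 3.6.** *For an assignment $I$, the set $C_I=\{g,z\}\cup I$ is a GPR cause in $\mathcal M_\varphi$ if and only if $\varphi[I]$ is unsatisfiable.*

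*Proof.* The set $C_I$ is a candidate, and every scheduler reaches it with positive probability. Let $\mathsf{ca},\mathsf{ef},\mathsf{tp}$ express the probabilities of $\Diamond C_I$, of $\Diamond\mathsf{eff}$ and of both in terms of the exit distribution. Then $Q$ is the covariance of cause and effect.

We have $\mathsf{ca}(b)=1/4$, $\mathsf{ef}(b)=1/2$ and $\mathsf{tp}(b)=1/8$, so $Q(b)=0$. The relevant coefficients are:

| | $g$ | $z$ or $\ell\in I$ | $\ell\in L\setminus I$ | $\mathsf{noeff}$ |
|---|---|---|---|---|
| $\mathsf{ca}$ | $1$ | $1$ | $0$ | $0$ |
| $\mathsf{ef}$ | $3/4$ | $1/4$ | $1/4$ | $0$ |
| $\mathsf{tp}$ | $3/4$ | $1/4$ | $0$ | $0$ |
| $\Lambda$ | $1/16$ | $-5/16$ | $-1/16$ | $0$ |

In particular, $\mathsf{ca}(v)=6$ and $\mathsf{ef}(v)=4$. Lemma 3.5 applies with $\kappa=24$. $\square$

*Proof of Theorem 3.1.* Membership is (F2). For hardness, take $n'=0$. By Lemma 3.6, $\{g,z\}$ is a GPR cause exactly if $\varphi$ is unsatisfiable.

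The MDP is acyclic, and choices among three actions can be split into two binary choices. A dyadic distribution can be sampled by drawing fair bits and comparing the resulting binary fraction with the cumulative probabilities. At each depth there is at most one undecided prefix per outcome, so this needs polynomially many new states.

These replacements preserve the exit distributions of MD schedulers. In an acyclic MDP, all other exit distributions are their convex combinations. $\square$

Both inequalities in Lemma 3.5 are strict. Hardness therefore also holds if $>$ is relaxed to $\ge$ in the definition of a cause.

**Remark 3.7 (Small margins are necessary).** The *margin*
$$\inf_{\mathfrak S}\big(\Pr\nolimits^{\mathfrak S}(\Diamond\mathsf{Eff}\mid\Diamond C)-\Pr\nolimits^{\mathfrak S}(\Diamond\mathsf{Eff})\big)$$
can be approximated within $1/k$ in time polynomial in $k$ and the size of $\mathcal M$.

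The expression inside the infimum equals $(1-\Pr(\Diamond C))\Pr(\Diamond\mathsf{Eff}\mid\Diamond C)-\mathsf{fn}$, so the transformation in (F2) preserves the margin. For $\lambda\in\{0,\frac1k,\dots,1\}$, let $\mathcal P_\lambda$ be the part of $\mathcal P$ where $\mathsf{tp}\le\lambda\,\mathsf{ca}$. Discard $\lambda$ if $\mathcal P_\lambda$ has no point with $\mathsf{ca}>0$. Otherwise such points are dense in $\mathcal P_\lambda$, and $\lambda-\max_{\mathcal P_\lambda}\mathsf{ef}$ is an upper bound on the margin. Rounding the conditional probability of any scheduler up to the grid shows that the least of these bounds is within $1/k$ of the margin. $\lhd$

## 4. Quality-optimal causes

We now turn from checking a given cause to finding a good one.

### 4.1 GPR causes

**Theorem 4.1.** *The threshold problems for the recall, coverage ratio and f-score of GPR causes are $\Sigma_2^P$-complete. Hardness holds for acyclic MDPs.*

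*Proof.* For membership, guess a set and apply (F2) and (F3). For hardness, we reduce from the $\Sigma_2^P$-complete question whether $\varphi[I]$ is unsatisfiable for some assignment $I$ [Sto76, Wra76]. We use $\mathcal M_\varphi$ with $n'\ge1$.

*Choice of the threshold.* Consider a set consisting of $g$ and low states of total $b$-mass $M$. In the reference chain, its recall, coverage ratio and f-score are
$$\frac3{16}+\frac M2,\qquad \frac{3+8M}{13-8M},\qquad \frac{3+8M}{10+16M}.$$
Let $f(M)$ be the function for the measure under consideration. On $[0,1/8]$ we have $f\ge3/16$ and $f'\ge1/5$. Put
$$\vartheta=f(1/8-\eta/2).$$
For the sets considered below, the denominators of all three measures are at least $1/4$. By Lemma 3.4(3), their values under any scheduler are within $O(\varepsilon)$ of those in the reference chain, even if the set contains internal states.

*From assignments to causes.* If $\varphi[I]$ is unsatisfiable, then $C_I$ is a GPR cause by Lemma 3.6. It has $M=1/8$, so its quality is $f(1/8)-O(\varepsilon)>\vartheta$.

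*From causes to assignments.* Let $C$ be a GPR cause of quality at least $\vartheta$. It does not contain $\mathsf{init}$. It does not contain $\mathsf{noeff}$ either: otherwise all paths without the effect would visit $C$, and the covariance would be $-\mathsf{fp}\cdot\mathsf{fn}\le0$.

Let $M$ be the $b$-mass of the low states in $C$. This is an integer multiple of $\eta$. Under every scheduler,
$$0<\operatorname{cov}(\Diamond C,\Diamond\mathsf{eff})=\frac{\mathbf 1[g\in C]}{32}-\frac M4+O(\varepsilon).$$
If $g\notin C$, this forces $M=0$, and the quality is $O(\varepsilon)<\vartheta$. Hence $g\in C$ and $M\le1/8$. The threshold excludes $M\le1/8-\eta$, so $M=1/8$.

Since $b(L)=2T<1/8$, we have $z\in C$ and $b(C\cap L)=T$. By (1), $I=C\cap L$ is an assignment. Thus $C$ consists of $C_I$ and possibly some internal states.

It remains to remove those states. Let $D$ be the event $\Diamond C\wedge\neg\Diamond C_I$. A path in $D$ visits an internal state, and its exit is $\mathsf{noeff}$ or a literal outside $I$. Membership in $D$ is determined when the exit is reached. Therefore
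$$\Pr(D\wedge\Diamond\mathsf{eff})\le\tfrac14\Pr(D).$$
As $\Pr(\Diamond\mathsf{eff})\ge1/2-\varepsilon$, we get $\operatorname{cov}(D,\Diamond\mathsf{eff})\le0$. Under every scheduler it follows that
$$\operatorname{cov}(\Diamond C_I,\Diamond\mathsf{eff})=\operatorname{cov}(\Diamond C,\Diamond\mathsf{eff})-\operatorname{cov}(D,\Diamond\mathsf{eff})>0.$$
By Lemma 3.6, $\varphi[I]$ is unsatisfiable. $\square$

### 4.2 SPR causes

The algorithms for optimal SPR causes in [BPZ24, Section 5.3] assume that every candidate made up of singleton causes is an SPR cause. This can fail in MDPs.

**Example 4.2.** Let $\mathsf{init}$ move to $s$, $c$ and $\mathsf{noeff}$ with probabilities $1/2$, $1/8$ and $3/8$. Let $s$ move to $c$. In $c$, action $\alpha$ leads to $\mathsf{eff}$ and $\mathsf{noeff}$ with probability $1/2$ each, and action $\alpha'$ leads to $\mathsf{eff}$.

Both singletons are causes. If the conditional effect probability given $\Diamond c$ is $x\ge1/2$, then the total effect probability is $5x/8<x$. If the conditional effect probability given $\Diamond s$ is $x\ge1/2$, then the total is at most $x/2+1/8<x$.

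Now let $C=\{s,c\}$. Choose $\alpha$ when $c$ is reached directly, and $\alpha'$ when it is reached through $s$. Then
$$\Pr(\Diamond\mathsf{eff}\mid\neg C\,\mathrm U\,c)=\tfrac12<\tfrac9{16}=\Pr(\Diamond\mathsf{eff}).$$
So $C$, which is the canonical cause of [BPZ24], is not an SPR cause. $\lhd$

A scheduler refuting the condition for $c$ may profit from *maximizing* the effect probability after another cause state. The singleton case and the GPR condition are not affected by this, so facts (F1)–(F4) remain valid.

**Theorem 4.3.** *SPR causes can be checked in polynomial time. Their threshold problems for recall, coverage ratio and f-score are NP-complete.*

*Proof.* Add a bit to the state that records whether $C$ was visited at an earlier step. Then $\neg C\,\mathrm U\,c$ becomes $\Diamond(c,0)$, and (F1) decides whether this event raises the effect. With (F3), this also gives membership in NP.

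For hardness, take a subset-sum instance with positive integers $a_1,\dots,a_n$ and target $1\le A\le\sum_i a_i$. Put
$$\zeta=\frac1{32\sum_i a_i},\qquad M^*=\zeta A,\qquad e_0=\frac12-\frac{M^*}4-\frac\zeta8>\frac{15}{32}.$$
Let $\mathsf{init}$ move to $s_i$ with probability $\zeta a_i$, to $c$ with probability $1/8$, to $\mathsf{eff}$ with probability $e_0-11/128$, and otherwise to $\mathsf{noeff}$. Each $s_i$ moves to $\mathsf{eff}$ and to $c$ with probability $1/2$ each. The state $c$ is as in Example 4.2.

The effect probability is $e_0$ if $\alpha$ is always chosen, and it is below $3/4$ under all schedulers. So the strict condition always holds for the states $s_i$. It never holds for $\mathsf{init}$ or $\mathsf{noeff}$.

Let $C=\{c\}\cup\{s_i:i\in J\}$ and $M=\zeta\sum_{i\in J}a_i$. Let $x$ be the effect probability given $\neg C\,\mathrm U\,c$. Let $x'$ be the effect probability given that $c$ is reached through some $s_i$ with $i\in J$. A scheduler can choose $x,x'\in[1/2,1]$ independently, and
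$$\Pr(\Diamond\mathsf{eff})=e_0+\big(\tfrac9{64}-\tfrac M2\big)\big(x-\tfrac12\big)+\tfrac M2\big(x'-\tfrac12\big).$$
The difference $x-\Pr(\Diamond\mathsf{eff})$ is smallest for $x=1/2$ and $x'=1$, where it equals $(M^*-M)/4+\zeta/8$. Hence $C$ is an SPR cause exactly if $M\le M^*$.

For this set, $\Pr(\Diamond C)$ and $\mathsf{fn}$ do not depend on the scheduler. All three measures are therefore minimized by always choosing $\alpha$. This gives
$$\mathsf{tp}=\tfrac9{128}+\tfrac M2,\qquad \mathsf{fp}=\tfrac9{128},\qquad \mathsf{tp}+\mathsf{fn}=e_0.$$
Each measure is strictly increasing in $M$ and exceeds $1/8$. A set of states $s_i$ without $c$ has $\mathsf{tp}\le3/128$ under $\alpha$. Its recall is then below $1/20$, and all three measures are below $1/10$.

Let $\vartheta$ be the value of the chosen measure at $M=M^*$. An SPR cause of quality at least $\vartheta$ exists exactly if $\sum_{i\in J}a_i=A$ for some $J$. $\square$

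One may prefer to regard all candidates made up of singleton causes as strict causes. These are the sets that the algorithms of [BPZ24] optimize over. For this notion, the f-score problem has a polynomial-time solution based on state elimination, an idea from optimal stopping [Son99].

**Proposition 4.4.** *Let $\mathcal C\neq\emptyset$ be the set of states that form singleton causes. A candidate $C\subseteq\mathcal C$ with maximal f-score is computable in polynomial time.*

*Proof.* Each $c\in\mathcal C$ has $w_c=\Pr^{\min}_c(\Diamond\mathsf{Eff})>0$ and so lies in no end component. We may therefore collapse end components, adding an action to a terminal non-effect state for staying in one forever.

Fix $\vartheta\in(0,1]$ and put $g_c=(2-\vartheta)w_c-\vartheta$. For $C\subseteq\mathcal C$, let $V_C$ be the vector of minimal expected payoffs in the following process. It stops in $c\in C$ with payoff $g_c$, in $\mathsf{Eff}$ with payoff $-\vartheta$, and in other terminal states with payoff $0$. Then
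$$V_C(\mathsf{init})=\min_{\mathfrak S}\big(2\mathsf{tp}-\vartheta(2\mathsf{tp}+\mathsf{fp}+\mathsf{fn})\big).$$
So $\mathit{fscore}(C)\ge\vartheta$ exactly if $V_C(\mathsf{init})\ge0$.

The vector $V_C$ is the unique fixed point of a monotone Bellman operator $F_C$, whose iterates converge to it. Write $BV(c)=\min_\alpha\sum_tP(c,\alpha,t)V(t)$. Start with $C=\mathcal C$. As long as some $c\in C$ has $BV_C(c)>g_c$, remove it.

At each removal we have $V_C\le F_{C\setminus\{c\}}V_C$, and hence $V_C\le V_{C\setminus\{c\}}$. The values only increase, so $BV(c)>g_c$ remains true for every removed state. The final vector $V$ thus satisfies $V(c)=\max(g_c,BV(c))$ on $\mathcal C$. Consequently $V\ge F_{C'}V$, and hence $V\ge V_{C'}$, for every $C'\subseteq\mathcal C$.

This decides the threshold $\vartheta$ with at most $|\mathcal C|+1$ linear programs. All f-scores have polynomial bit length, so binary search yields an optimal set. If no positive threshold succeeds, any singleton in $\mathcal C$ is optimal. Finally, delete the states that cannot be the first visited state of the set. This leaves the f-score unchanged. $\square$

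## 5. $\omega$-regular effect scenarios

In this section the effect is a language $\mathsf{rEff}\subseteq S^\omega$, given by a deterministic Rabin automaton. Terminal states are given self-loops.

### 5.1 Sets of states as causes

*Reachability GPR and SPR causes* are defined as in Section 2.1, with $\mathsf{rEff}$ in place of $\Diamond\mathsf{Eff}$ and with no disjointness requirement. As in [BPZ24], the threshold problems range over causes that satisfy the following condition, which can be checked in polynomial time:
$$\Pr\nolimits^{\min}(\mathsf{rEff}\mid\neg C\,\mathrm U\,c)<1\quad\text{for all }c\in C.\tag{TP}$$

**Theorem 5.1.** *Checking reachability GPR causes and checking reachability SPR causes are coNP-complete, even for singletons. For both kinds of causes, all three threshold problems are $\Sigma_2^P$-complete.*

*Proof.* The upper bounds follow from (F3) and (F4). For the GPR threshold problems, use $\mathcal M_\varphi$ with $\mathsf{rEff}=\Diamond\mathsf{eff}$. Condition (TP) excludes $\mathsf{eff}$ and holds for the sets $C_I$, so the proof of Theorem 4.1 applies.

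*A second frame.* For the other claims, take $O=\{u,c,\mathsf{eff},\mathsf{noeff}\}\cup L$, where $c$, $\mathsf{eff}$ and $\mathsf{noeff}$ are absorbing. The state $u$ moves to $c$ with probability $1/4$, and otherwise to $\mathsf{noeff}$. Each $\ell\in L$ moves to $\mathsf{eff}$, $c$ and $\mathsf{noeff}$ with probabilities $1/2$, $1/4$ and $1/4$.

The effect holds if $\mathsf{eff}$ is visited, or if $c$ is entered from $\{u\}\cup L$. An automaton with three states recognizes it. Put
$$b(u)=\tfrac14-T,\quad b(c)=\tfrac1{16},\quad b(\mathsf{eff})=\tfrac7{16}-\tfrac{5T}4,\quad b(\mathsf{noeff})=\tfrac14+\tfrac T4,$$
$$v=16u+3c-19\,\mathsf{noeff},\qquad v'=56(\mathsf{noeff}-c),\qquad v_\ell=224(\ell+u-2\,\mathsf{noeff}).$$

Let $C=\{c\}\cup J$ with $J\subseteq L$, and let $M=b(J)$. Let $\mathsf{ca},\mathsf{ef},\mathsf{tp}$ express the probabilities of $\neg C\,\mathrm U\,c$, of $\mathsf{rEff}$ and of both. Then
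$$\mathsf{ef}(b)=\tfrac12,\quad \mathsf{ca}(b)=\tfrac18+\tfrac{T-M}4,\quad \mathsf{tp}(b)=\tfrac1{16}+\tfrac{T-M}4,\quad Q(b)=\tfrac{T-M}8.\tag{4}$$
If $J$ is an assignment, then $Q(b)=0$ and the relevant coefficients are:

| | $u$ | $c$ | $\ell\in J$ | $\ell\in L\setminus J$ | $\mathsf{noeff}$ |
|---|---|---|---|---|---|
| $\mathsf{ca}$ | $1/4$ | $1$ | $0$ | $1/4$ | $0$ |
| $\mathsf{ef}$ | $1/4$ | $0$ | $3/4$ | $3/4$ | $0$ |
| $\mathsf{tp}$ | $1/4$ | $0$ | $0$ | $1/4$ | $0$ |
| $\Lambda$ | $3/32$ | $-1/2$ | $-3/32$ | $1/32$ | $0$ |

Here $\mathsf{ca}(v)=7$ and $\mathsf{ef}(v)=4$, and Lemma 3.5 applies with $\kappa=28$. Every literal satisfies the strict condition, since $3/4>1/2+\varepsilon$. Condition (TP) holds for the literals and for $c$.

Thus, for an assignment $J$, the set $\{c\}\cup J$ is a reachability SPR cause exactly if $\varphi[J]$ is unsatisfiable. Taking $n'=0$ proves coNP-hardness for singletons, where the two notions of cause agree.

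*The SPR threshold problems.* Let $n'\ge1$. In the reference chain, the set $C=\{c\}\cup J$ satisfies
$$\Pr(\Diamond C\wedge\mathsf{rEff})=\tfrac1{16}+\tfrac T4+\tfrac M2,\qquad \Pr(\Diamond C)=\tfrac18+\tfrac T4+\tfrac{3M}4 .$$
Each quality measure is therefore a function $f(M)$ with $f\ge1/8$ and $f'\ge1/2$ on $[0,2T]$. Put $\vartheta=f(T-\eta/2)$. If $\varphi[J]$ is unsatisfiable for an assignment $J$, then $\{c\}\cup J$ is a cause of quality $f(T)-O(\varepsilon)>\vartheta$.

Conversely, let $C$ be a reachability SPR cause that satisfies (TP) and has quality at least $\vartheta$. It contains neither $\mathsf{init}$ nor $\mathsf{eff}$. After $u$, $\mathsf{noeff}$ or an internal state, the effect probability is at most $1/4$; for internal states this is Lemma 3.4(2). So $C\subseteq\{c\}\cup L$.

If $c\notin C$, the covered effect probability is at most $3T/2+\varepsilon\le1/64+\varepsilon$. The quality is then at most $1/16+O(\varepsilon)<\vartheta$. Hence $C=\{c\}\cup J$ with $J\subseteq L$.

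The numbers $M$ and $T$ are multiples of $\eta$. By (4) and Lemma 3.4(3), the strict condition for $c$ forces $M\le T$. The threshold forces $M\ge T$. By (1), $J$ is an assignment, and so $\varphi[J]$ is unsatisfiable. $\square$

### 5.2 Co-safety properties as causes

A co-safety property $\mathsf{rCause}$ is given by a deterministic finite automaton for its minimal good prefixes. It is a *co-safety GPR cause* if it raises $\mathsf{rEff}$. It is a *co-safety SPR cause* if, for every minimal good prefix $\sigma\in S^*$, the cylinder of $\sigma$ raises $\mathsf{rEff}$.

The strict condition involves infinitely many prefixes, and their individual probabilities matter. How to check it was left open in [BPZ24, Section 6.2].

**Theorem 5.2.** *Checking co-safety GPR causes is coNP-complete. Co-safety SPR causes can be checked in polynomial time.*

The first statement follows from (F4) and Theorem 3.1, since $\Diamond C$ is a co-safety property. The rest of this section proves the second statement.

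Take the reachable part of the product of $\mathcal M$ with both automata. Let $F$ be the set of states that are accepting for the finite automaton. The relevant minimal good prefixes correspond to the state sequences of paths from $\mathsf{init}$ to $F$. No path visits $F$ twice, because the accepted language is prefix-free.

Let $q_s$ and $w_s$ be the maximal and minimal probabilities of the Rabin condition from $s$. They are attained by schedulers and are computable in polynomial time [dA97, BK08]. The Bellman equations give
$$\operatorname{gap}(s,\alpha):=q_s-\sum_tP(s,\alpha,t)\,q_t\ \ge\ 0 .$$

Fix $f\in F$ and put $\Delta=q_{\mathsf{init}}-w_f$. Call $t$ a *successor* of $s$ if some action leads from $s$ to $t$ with positive probability. A *walk* is a sequence $W=s_0\alpha_0\dots\alpha_{n-1}s_n$ with $s_n=f$, in which each $\alpha_i$ is enabled in $s_i$ and each $s_{i+1}$ is a successor of $s_i$. Unlike a path, a walk may have $P(s_i,\alpha_i,s_{i+1})=0$.

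With $p_i=\prod_{j<i}P(s_j,\alpha_j,s_{j+1})$, define
$$\operatorname{loss}(W)=\sum_{i<n}p_i\operatorname{gap}(s_i,\alpha_i)+p_n(q_f-w_f).$$

**Lemma 5.3.** *The strict condition fails for some prefix ending in $f$ if and only if some walk from $\mathsf{init}$ has loss less than $\Delta$, or some path from $\mathsf{init}$ to $f$ has loss at most $\Delta$.*

*Proof.* Fix a prefix $\sigma=s_0\dots s_n$ ending in $f$. A scheduler with $\Pr(\sigma)>0$ violates the condition exactly if
$$(1-\Pr(\sigma))\Pr(\mathsf{rEff}\mid\sigma)\le\Pr(\mathsf{rEff}\wedge\neg\sigma).$$
A violation is preserved if we minimize the effect probability after $\sigma$ and maximize it after the first deviation from $\sigma$. We consider only such schedulers. For them, $\Pr(\mathsf{rEff}\mid\sigma)=w_f$.

The remaining choices are the actions along $\sigma$. A deterministic choice is a walk $W$ with state sequence $\sigma$. Let $V_i$ be the effect probability after $s_0\dots s_i$ under this choice. Then $V_n=w_f$ and
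$$q_{s_i}-V_i=\operatorname{gap}(s_i,\alpha_i)+P(s_i,\alpha_i,s_{i+1})\,(q_{s_{i+1}}-V_{i+1}).$$
Hence $V_0=q_{\mathsf{init}}-\operatorname{loss}(W)$.

Randomized choices correspond to distributions over these finitely many walks. Such a distribution is violating exactly if its expected loss is at most $\Delta$ and its support contains a path. In that case, either that path has loss at most $\Delta$, or another walk has loss less than $\Delta$.

Conversely, a path of loss at most $\Delta$ is itself violating. A walk of loss less than $\Delta$ can be mixed with a sufficiently small amount of a path that has the same state sequence. Such a path exists by the definition of a walk. $\square$

*Proof of Theorem 5.2.* Let $S_f$ be the set of states from which $f$ is reachable. For $s\in S_f$, let $x^*_s\ge0$ be the infimum of the losses of walks from $s$. Consider the constraints
$$x_f=q_f-w_f,\qquad x_s\le\operatorname{gap}(s,\alpha)+P(s,\alpha,t)\,x_t,\tag{5}$$
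where $s\in S_f\setminus\{f\}$, $\alpha$ is enabled in $s$, and $t\in S_f$ is a successor of $s$.

The vector $x^*$ satisfies (5), because a step can be prepended to any walk. For every solution $x$ and every walk $W$, telescoping gives
$$\operatorname{loss}(W)-x_{s_0}=\sum_{i<n}p_i\big(\operatorname{gap}(s_i,\alpha_i)+P(s_i,\alpha_i,s_{i+1})x_{s_{i+1}}-x_{s_i}\big)\ge0.\tag{6}$$
So $x^*$ is the greatest solution of (5). It can be computed by the linear program that maximizes $\sum_sx_s$.

On a path, all $p_i$ are positive. By (6), a path from $\mathsf{init}$ has loss $x^*_{\mathsf{init}}$ exactly if all its steps are tight in (5) for $x^*$. By Lemma 5.3, the strict condition fails at $f$ exactly if one of the following holds:

1. $x^*_{\mathsf{init}}<\Delta$.
2. $x^*_{\mathsf{init}}=\Delta$, and $f$ is reachable from $\mathsf{init}$ by tight steps of positive probability.

Both conditions can be tested in polynomial time for every $f\in F$. $\square$

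## 6. Conclusion

The coNP upper bound for global probability-raising causes is tight, and choosing a cause of prescribed quality lies one level higher in the polynomial hierarchy. All the lower bounds hold without cycles, apart from self-loops on final states.

### Strict and global probability raising

The polynomial-time checks share one feature. After minimization, the conditioning event has a fixed effect probability. This is the case for a single state with a reachability effect, and for a single prefix with any $\omega$-regular effect. Hardness appears once the event can occur in two ways with different effect probabilities. These can be two cause states, or two histories of one state that the effect distinguishes.

### Future directions

The complexity of optimizing over co-safety causes is not settled here. It would also be useful to identify structural restrictions under which the exact GPR check is tractable. By Theorem 3.1, acyclicity, bounded branching and a bound on the size of the cause are not enough, unless P = NP.
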